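\documentclass[preprint,tightenlines,eqsecnum,aps,prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact maximal efficiency of the collisional Penrose process with spinning particles in the Kerr-Sen black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal efficiency of an equatorial collision of two spinning particles near the horizon of an extreme Kerr-Sen black hole, for every charge parameter $b$, with the masses, aligned spins and orbits left free. Earlier maxima were derived from a reduced set of conservation laws. We show that those optimal collisions do not conserve four-momentum, and that the reduced laws in fact permit unlimited efficiency. When four-momentum and the spin tensor are both conserved, the maximum is finite and we obtain it analytically. It equals $23.95$, $18.98$ and $15.19$ for $b=0$, $0.1$ and $0.2$, against $13.93$, $11.13$ and $9$ without spin, and it decreases strictly with $b$. The optimal collision is inelastic. In equal-mass elastic scattering and in Compton and inverse Compton scattering, the maximum is exactly the spinless one.
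\end{abstract}
\maketitle

\section{INTRODUCTION}

A particle in the ergoregion of a rotating black hole can have negative energy. Penrose observed that its capture lets a partner escape with more energy than was sent in \cite{Penrose}. For a decay near a Kerr black hole, the ratio $\eta$ of output to input energy is at most about $1.21$ \cite{Wald}. Collisions were proposed as an alternative in \cite{Piran}.

Interest in collisions revived when Ba\~nados, Silk and West found unbounded center-of-mass energies near an extreme horizon \cite{BSW}. Schnittman then reached $\eta\approx13.9$ by letting one particle bounce before the collision \cite{Schnittman}. The exact value $(2+\sqrt3)^2$ was derived in \cite{LP,OHM}, and Zaslavskii extended it to general extreme rotating black holes \cite{Zas}. Sequences of geodesic collisions in subextreme Kerr were treated recently in \cite{CWS}.

Maeda, Okabayashi and Okawa included the spin of the particles and reported $\eta\approx15.01$ for elastic scattering and $26.85$ for Compton scattering \cite{MOO}. They left open whether unbounded efficiency, a super-Penrose process, can occur when neither the second incident particle nor the escaping one is fine-tuned. Their method was later applied to other orbits and backgrounds \cite{OM,DLZ}. Liu and Zhang \cite{LZ} applied it to the Kerr-Sen black hole of heterotic string theory \cite{Sen}. They optimized three scattering channels numerically and found maxima that fall as $b=Q^2/2M$ grows.

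References \cite{MOO,LZ} postulate conservation of four-momentum and of the spin tensor, but solve only a reduced set of equations. In this paper we solve the full problem for all $0\le b<1$. There are four results.

(i) The optimal collisions of \cite{MOO,LZ} violate four-momentum conservation. Under their reduced equations the true supremum of $\eta$ is infinite.

(ii) Conservation of four-momentum alone bounds $\eta$ uniformly over all collision radii. This answers the question of \cite{MOO} in the negative.

(iii) Under the full laws, the maximal near-horizon efficiency is given by Eq.~(\ref{main}). It exceeds the spinless maximum for every $b$. For $b\le b_*\approx0.300$ it is
\begin{equation}\label{closed}
\eta_*=\left(F+\sqrt{F^2-1}\right)^2,\qquad F=\frac{(2+d)^2}{2(1+b)(1+d)},\qquad d=\sqrt{(1-b)(3+b)} .
\end{equation}

(iv) In each of the three channels of \cite{LZ}, the exact maximum is the spinless value $\eta_0=(2+d)/(2-d)$.

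At $b=0.1$ and $0.2$, $\eta_*$ is larger than every value reported in \cite{LZ}. At $b=0$ it is smaller than the reported $26.85$, which therefore cannot be attained.

Section II collects the equations of motion and derives the constraints on the orbits. Section III treats the collisions case by case, and Sec.~IV concludes. Two global estimates are proved in the Appendix. We set $c=G=M=1$.

\section{BASIC EQUATIONS}

\subsection{Equations of motion of a spinning particle}

A test particle with velocity $v^a$, momentum $p^a$ and spin tensor $S^{ab}$ obeys the Mathisson-Papapetrou-Dixon equations \cite{MPD},
\begin{equation}
\nabla_vp^a=-\tfrac12R^a{}_{bcd}v^bS^{cd},\qquad \nabla_vS^{ab}=p^av^b-p^bv^a,\qquad S^{ab}p_b=0 .
\end{equation}
The mass $m$ and the specific spin $s$, defined by $p^ap_a=-m^2$ and $S^{ab}S_{ab}=2m^2s^2$, are constant. So is $p^a\xi_a+\frac12S^{ab}\nabla_a\xi_b$ for any Killing vector $\xi^a$. Since $v^a$ need not be parallel to $p^a$, we must require separately that it be timelike along the whole orbit. Massless particles have $s=0$ and follow null geodesics.

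\subsection{Conserved quantities in the Kerr-Sen black hole}

The extreme black hole has $a=1-b$, and its horizon lies at $r=a$. With $d$ as in (\ref{closed}), we use the constants
\begin{equation}
k=1+b,\qquad g=\sqrt{a/k},\qquad s_c=k^2g,\qquad d^2=4-k^2=a(k+2),
\end{equation}
and the radial functions
\begin{equation}
x=r-a,\quad y=r+b,\quad R=r+2b,\quad \rho=\sqrt{rR},\quad N=\frac{x}{\rho},\quad u=\frac{\sqrt{ak}}{\rho},\quad q=\frac kR .
\end{equation}
At the horizon $y=u=q=1$. Outside it $u\le q\le1$, $uy\le1$, $q^2y\le1$ and $N\le1$. The equatorial metric has the orthonormal frame
\begin{equation}
e^{(0)}=N(\mathrm dt-a\,\mathrm d\phi),\qquad e^{(1)}=\mathrm dr/N,\qquad e^{(3)}=\left[(\rho^2+a^2)\,\mathrm d\phi-a\,\mathrm dt\right]/\rho .
\end{equation}
For a spin normal to the equatorial plane,
\begin{equation}\label{spin}
S^{(0)(1)}=-sp^{(3)},\qquad S^{(0)(3)}=sp^{(1)},\qquad S^{(1)(3)}=sp^{(0)} .
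\end{equation}
The energy $E$ and angular momentum $J$ are then \cite{LZ}
\begin{equation}\label{EJ}
E=\mathcal E+\frac{s}{R^2}p^{(3)},\qquad J-aE=\rho p^{(3)}+\frac{sy}{\rho}\mathcal E,\qquad \mathcal E\equiv Np^{(0)}+\frac a\rho p^{(3)} .
\end{equation}
Put $\sigma=s/s_c$, $L=(J-aE)/k$ and $\Lambda=gp^{(3)}/u$. Equation (\ref{EJ}) becomes
\begin{equation}\label{EL}
E=\mathcal E+\alpha\Lambda,\qquad L=\Lambda+\beta\mathcal E,\qquad \alpha=\sigma uq^2,\qquad\beta=\sigma uy ,
\end{equation}
and in particular
\begin{equation}\label{E}
E=Np^{(0)}+g(u+\sigma q^2)p^{(3)} .
\end{equation}
The determinant of (\ref{EL}) is $D=1-\alpha\beta\ge1-\sigma^2u^2$. We assume throughout that $|\sigma|<1$, which is the range in which $D$ is positive on and outside the horizon. In Kerr this is $|s|<M$. It includes all the optimal spins of \cite{MOO,LZ}.

\subsection{Equations of motion on the equatorial plane}

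An orbit is called critical if $J=2E$, that is, $L=E$. For $E=L=1$, Eq.~(\ref{EL}) gives
\begin{equation}\label{crit}
D\rho\,p^{(0)}_{\rm cr}=y+1+\frac s\rho\,\frac{ay-kb}{R},\qquad D\rho\,p^{(3)}_{\rm cr}=k-\frac{sy}{\rho} .
\end{equation}
For a general orbit,
\begin{equation}\label{gen}
p^{(0)}=Ep^{(0)}_{\rm cr}+\frac{\alpha+u^2}{DN}(E-L),\qquad p^{(3)}=Ep^{(3)}_{\rm cr}-\frac{u}{gD}(E-L),
\end{equation}
and $(p^{(1)})^2=(p^{(0)})^2-m_\perp^2$, where $m_\perp^2=m^2+(p^{(3)})^2$. At the horizon, $Np^{(0)}=(E-L)/(1-\sigma)$.

The velocity given in Sec.~II\,C of \cite{LZ} is proportional to the vector
\begin{equation}
V^{(0)}=Dp^{(0)}+\frac{s^2b^2N\mathcal E}{\rho^4},\quad V^{(1)}=Dp^{(1)},\quad V^{(3)}=Dp^{(3)}+s^2\left[\frac{3r+b}{\rho^2R^2}p^{(3)}-\frac{ab^2\mathcal E}{\rho^5}\right].
\end{equation}
Define
\begin{equation}
\kappa=\frac{\sigma^2u^2}{D},\qquad C=q(3k-5bq),\qquad j=q-u^2,\qquad w=\frac{u\mathcal E}{g}=jp^{(0)}+u^2p^{(3)} .
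\end{equation}
Then $V^{(0)}/D=p^{(0)}+\kappa b^2jw$ and $V^{(3)}/D=p^{(3)}+\kappa(Cp^{(3)}-b^2u^2w)$. Since $w\ge-u^2p^{(0)}$ and $0\le j\le1-u^2$, we have $V^{(0)}\ge(1-\sigma^2)p^{(0)}>0$. The radial velocity therefore has the sign of $p^{(1)}$. The timelike condition reads $m^2>T$, with
\begin{equation}\label{T}
T=2\kappa\left[C(p^{(3)})^2-b^2w^2\right]+\kappa^2\left[(Cp^{(3)}-b^2u^2w)^2-b^4j^2w^2\right].
\end{equation}
Massless particles have $m=T=0$. At fixed $\sigma$, $T$ is a quadratic form in $(E,L)$ whose coefficients are bounded on $x\ge0$. These coefficients are $O(\sigma^2)$ for small $\sigma$. At the horizon $C-b^2=d^2$.

\subsection{Constraints on the orbits}

The near-horizon motion is controlled by the following functions of the spin:
\begin{equation}\label{horizon}
\gamma=g(1+\sigma),\quad B=\sqrt{1+\gamma^2},\quad A=\frac1k\left(2+\frac{d^2\sigma}{1-\sigma}\right),\quad \Gamma=1+\frac{d^2\sigma^2}{1-\sigma^2},\quad h=\frac{\Gamma^2-1}{\gamma^2}.
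\end{equation}
At $x=0$, Eq.~(\ref{crit}) gives $\gamma p^{(0)}_{\rm cr}=A$ and $\gamma p^{(3)}_{\rm cr}=1$.

We shall consider sequences of particles at radii $x\to0$. We always pass to subsequences so that bounded quantities converge, and $\sigma$ then denotes the limiting spin. If $p^a$ stays bounded, Eqs.~(\ref{EL})--(\ref{T}) give
\begin{equation}\label{slow}
E=\gamma p^{(3)}+o(1),\qquad L=E+o(1),\qquad T=hE^2+o(1)\quad(\text{the last if }|\sigma|<1).
\end{equation}

With $t=\sigma/(1+\sigma)$ we can write
\begin{equation}\label{h}
h=k(k+2)\,t^2\,\frac{\Gamma+1}{1-\sigma^2}=\frac{k(k+2)\sigma^2\left[2+(2-k^2)\sigma^2\right]}{(1+\sigma)^4(1-\sigma)^2}.
\end{equation}
The first form shows that $h$ increases on $[0,1)$. Since $k(10-k^2)\ge9$ for $1\le k\le2$, we have $h(1/2)=4k(k+2)(10-k^2)/81\ge4/3$. So $h=1$ has a unique root $\sigma_m$ in $(0,1)$, and $\sigma_m<1/2$.

The Appendix proves that, for $0\le\sigma\le1/2$ and all $x\ge0$, the critical orbit with $E=1$ satisfies
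\begin{equation}\label{global}
p^{(0)}_{\rm cr}>0,\qquad (p^{(0)}_{\rm cr})^2-(p^{(3)}_{\rm cr})^2\ge1+\frac2R,\qquad T\le h .
\end{equation}
Thus the timelike condition is most restrictive at the horizon. This gives the orbits needed to attain our bounds.

\medskip\noindent\textbf{(O1)} \emph{Let $0<\sigma<\sigma_m$ and $h<m^2/E^2<1$, or let $\sigma=0$ and $m<E$. Let $E>0$ and let $\varepsilon=|1-L/E|$ be small. Then the timelike condition holds at all radii. If $L\le E$, the orbit has no turning point. If $L>E$, its outermost turning point is simple and lies at $x_t=O(\varepsilon)$.}

\medskip
Set $E=1$. The timelike condition follows from (\ref{global}), because $T$ changes by $O(\varepsilon)$ uniformly in $x$. By (\ref{gen}), $p^{(3)}$ also changes by $O(\varepsilon)$. If $L\le1$, then $p^{(0)}\ge p^{(0)}_{\rm cr}$, and so $(p^{(1)})^2\ge1-m^2-O(\varepsilon)>0$.

If $L>1$, then $p^{(0)}$ is lowered by $O(\varepsilon/x)$. Hence $p^{(0)}>m_\perp$ once $X=x/\varepsilon$ exceeds a large constant. On compact intervals of $X>0$, the difference $p^{(0)}-m_\perp$ converges with its derivative to $c_1-c_2/X$. Here $c_2=\sqrt{ak}/(1-\sigma)$, and $c_1>0$ by (\ref{global}). This limit has one simple zero, which proves (O1).

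The upper bounds rest on three further facts. They concern particles that come from or escape to infinity. Letting $x\to\infty$ in (\ref{E}) shows that such a particle has $E>0$ and $E\ge m$. Choose $x_0$ so large that $E\ge p^{(0)}/2$ for $x\ge x_0$ and all $|\sigma|<1$. Evaluating $L$ at $x_0$ gives
\begin{equation}\label{Lbound}
|L|\le c_0E
\end{equation}
for every such orbit that reaches $x\le x_0$, where $c_0$ depends only on $b$.

\medskip\noindent\textbf{(O2)} \emph{As $x\to0$, $m_\perp/E$ stays bounded.}

\medskip
Otherwise $E/\Lambda$, $L/\Lambda$ and $m/\Lambda$ all tend to zero. Equation (\ref{EL}) then gives $w/p^{(3)}=\mathcal E/\Lambda\to-\sigma$ and $1-\sigma^2=0$, so $D\to0$. By (\ref{T}), $D^2T/(p^{(3)})^2\to(3-2b\pm b^2)^2\ge d^4>0$. This contradicts $m^2\ge T$.

Next we introduce the scaled light-cone components
\begin{equation}
\lambda^\pm=\gamma\left(p^{(0)}\pm p^{(1)}\right)\ge0,\qquad\lambda^+\lambda^-=\gamma^2m_\perp^2 .
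\end{equation}
When $|\sigma|<1$, $h\le1$ and $A\ge\Gamma$, we define
\begin{equation}\label{K}
K_\pm=A\pm\sqrt{A^2-\Gamma^2}=\Gamma e^{\pm\chi},\qquad
\cosh\chi=\frac A\Gamma=\frac1k\left[2+\frac{d^2\sigma(1-\sigma)}{1-\sigma^2+d^2\sigma^2}\right].
\end{equation}
For all other $\sigma$ we put $K_\pm=1$ and $\chi=0$. Note that $h\le1$ is equivalent to $\Gamma\le B$.

\medskip\noindent\textbf{(O3)} \emph{If $p^{(1)}\le0$, then $\lim\lambda^+/E\le B$. If $p^{(1)}\ge0$, then $\lim\lambda^-/E\le B$.}

\medskip
The component in question is at most $\gamma m_\perp^2/p^{(0)}$, and also at most $\gamma m_\perp$. If $p^{(0)}/E\to\infty$, the first bound and (O2) give the limit zero. Otherwise (\ref{slow}) gives $\gamma^2m_\perp^2/E^2\to1+\gamma^2m^2/E^2\le B^2$.

\medskip\noindent\textbf{(O4)} \emph{If the orbit has a turning point at $0<x_t\le x$, then $p^a/E$ stays bounded and}
\begin{equation}\label{O4}
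\min(1,K_-)\le\lim\lambda^\pm/E\le\max(B,K_+) .
\end{equation}

Set $E=1$. At $x_t$ we have $p^{(0)}=m_\perp$, which is bounded by (O2). Hence $\gamma p^{(3)}\to1$ and $L\to1$, and this excludes $\sigma=-1$. The value $\sigma=1$ is excluded as well, since it would give $D\to0$ and $D^2T\to d^4/\gamma^2>0$. Now (\ref{slow}) gives $h\le m^2\le1$ in the limit, so
\begin{equation}
\Gamma\le\lim\gamma m_\perp\le B .
\end{equation}
By (\ref{gen}), $m_\perp$ has the same limit at $x$ as at $x_t$. Eliminating $E-L$ from (\ref{gen}) between these two radii gives
\begin{equation}
\gamma p^{(0)}(x)=\left(1-\frac{x_t}{x}\right)A+\frac{x_t}{x}\,\gamma m_\perp+o(1).
\end{equation}
If $A\le\lim\gamma m_\perp$, the inequality $p^{(0)}\ge m_\perp$ forces $p^{(1)}\to0$, and both $\lambda^\pm$ tend to a value in $[1,B]$. Otherwise $\gamma p^{(0)}\le A$ and $\gamma m_\perp\ge\Gamma$ in the limit. The larger of $\lambda^\pm$ is then at most $K_+$, and the smaller is at least $\Gamma^2/K_+=K_-$. This proves (O4).

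\section{COLLISION OF SPINNING PARTICLES}

Particles 1 and 2 come from infinity and collide at $x=x_c$. They produce particle 3, which escapes, and particle 4, which is captured. As in \cite{MOO,LZ}, the total momentum and the total spin tensor are conserved. By (\ref{spin}), these laws are the two vector equations
\begin{equation}\label{cons}
p_1+p_2=p_3+p_4,\qquad s_1p_1+s_2p_2=s_3p_3+s_4p_4 .
\end{equation}
They imply conservation of $E$ and $J$. The efficiency and its near-horizon maximum are
\begin{equation}
\eta=\frac{E_3}{E_1+E_2},\qquad \eta_{\max}=\lim_{\epsilon\to0}\ \sup_{x_c<\epsilon}\eta .
\end{equation}

\subsection{The reduced conservation laws}

In \cite{MOO,LZ}, Eq.~(\ref{cons}) is replaced by conservation of the four sums
\begin{equation}\label{red}
\sum E_i,\qquad\sum J_i,\qquad\sum p_i^{(1)},\qquad\sum m_is_i ,
\end{equation}
and the spins are then fixed by $s_3=s_1$ and $s_4=s_2$.

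Suppose that such a collision also conserves four-momentum. Then $\sum\mathcal E_i$ and $\sum p_i^{(3)}$ are conserved. By (\ref{EJ}), conservation of $E$ and $J$ reduces to
\begin{equation}
(s_1-s_2)\left(p^{(3)}_1-p^{(3)}_3\right)=0,\qquad (s_1-s_2)(\mathcal E_1-\mathcal E_3)=0 .
\end{equation}
If $s_1\ne s_2$, this gives $E_3=E_1$. The optimal collisions with spin in \cite{MOO,LZ} all have $s_1\neq s_2$ and $E_3>E_1$. They therefore do not conserve four-momentum.

Those values are not the maxima of the reduced problem either. At leading order, the radial equation requires only $s_4-s_2=O(x_c)$, and a difference of this size is enough to make $\eta$ arbitrary.

To see this, take four unit masses. Let particles 1 and 2 be spinless and ingoing, with $E_1=E_2=L_1=2$ and $L_2=2-\Xi$, where $\Xi>0$ is small and fixed. They come from infinity by (O1). Let particle 3 be outgoing and critical, with any fixed $E_3>1$. Let particle 4 be ingoing, with $E_4$ and $L_4$ given by conservation, so that $E_4-L_4=\Xi$. Finally put $\sigma_4=-\sigma_3=\zeta$. Only the radial equation remains:
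\begin{equation}
\Phi(x_c,\zeta)\equiv N\left(p_1^{(1)}+p_2^{(1)}-p_3^{(1)}-p_4^{(1)}\right)=0 .
\end{equation}
By (\ref{gen}) and (\ref{global}), $\Phi$ is smooth near $(0,0)$, and $\Phi(0,\zeta)=\Xi\zeta/(1-\zeta)$. The implicit function theorem gives a solution $\zeta=O(x_c)$.

For small $x_c$, both products are timelike because $T=O(\zeta^2)$. Particle 3 escapes, because (\ref{crit}) differs from its spinless value by $O(\zeta)$ uniformly in $x$. Particle 4 is captured, because $p_4^{(0)}\simeq\Xi/N$ while $m_{\perp4}$ is bounded. Hence \emph{under the reduced laws (\ref{red}) the efficiency $\eta=E_3/4$ is unbounded for every $b$, even with arbitrarily small spins.} From now on we use (\ref{cons}).

\subsection{Absence of a super-Penrose process}

Here we need only the first equation of (\ref{cons}). As in the geodesic analyses \cite{Zas,CWS}, we bound the output by a conserved nonnegative linear function of the momentum. In our case it is $p^+=p^{(0)}+p^{(1)}$. Normalize $E_1+E_2=1$, and first let $x_c\to0$.

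An ingoing incident particle has $p^+\le m_\perp$, which is bounded by (O2). An outgoing one has already turned, so its momentum is bounded by (O4). Hence $p_3^+\le p_1^++p_2^+$ is bounded.

If $p_3^{(1)}\ge0$, this bounds $p_3^{(0)}$. If $p_3^{(1)}<0$, particle 3 must turn in order to escape. Then (O4) bounds $p_3/E_3$ above and $p_3^+/E_3$ away from zero. In both cases $p_3$ is bounded, and
\begin{equation}\label{E3}
\eta=E_3=\gamma_3p_3^{(3)}+o(1)
\end{equation}
is bounded too.

Now let $x_c$ stay away from zero. Then $N$ and $D\geq 1-u^2$ are bounded below, and $p_1^{(0)}$ and $p_2^{(0)}$ are bounded. This follows from (\ref{EL}) and (\ref{Lbound}) if $x_c\le x_0$, and from $E\ge p^{(0)}/2$ otherwise. By (\ref{E}), $E_3\le3p_3^{(0)}\le3(p_1^{(0)}+p_2^{(0)})$.

No sequence of collisions can therefore have $\eta\to\infty$. \emph{For each $b$, the efficiency of collisions that conserve four-momentum is bounded uniformly in the collision radius, masses and spins.}

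\subsection{Maximal efficiency for arbitrary masses}

Write $\chi_0=\chi(0)$. Then
\begin{equation}\label{chi0}
\cosh\chi_0=\frac2k,\qquad\sinh\chi_0=\frac dk,\qquad \eta_0\equiv e^{2\chi_0}=\frac{2+d}{2-d}.
\end{equation}
This $\eta_0$ is the geodesic bound of \cite{Zas} evaluated for the Kerr-Sen metric. Since $g\le d/k$ and $e^{2\chi_0}-1\ge4\sinh^2\chi_0$,
\begin{equation}\label{B}
B\le\sqrt{1+4g^2}\le e^{\chi_0}.
\end{equation}

Equation (\ref{cons}) gives two linear relations among the four momenta. They are independent unless all the spins coincide. So \emph{either $s_1=s_2=s_3=s_4$, or the four momenta lie in one two-plane.} We treat these alternatives in turn, with $E_1+E_2=1$ and $x_c\to0$.

\subsubsection{Momenta in a two-plane}

The plane may be taken timelike. Let $n,n'$ be a future null basis of it, and write $\gamma_ip_i=\xi_in+\xi_i'n'$ with $\xi_i,\xi_i'\ge0$. Because $\gamma$ is affine in $s$, the sum $\sum\gamma_ip_i$ is conserved. Hence $\xi_3\le\xi_1+\xi_2$ and $\xi'_3\le\xi'_1+\xi'_2$.

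Suppose that $p=\nu+\nu'$ with $\nu,\nu'$ future null or zero. We claim that
\begin{equation}\label{split}
\max(\nu^{(3)},0)+\max(\nu'^{(3)},0)\le\tfrac12\left(p^{(3)}+m_\perp\right).
\end{equation}
This is clear when the two components have the same sign. For opposite signs, use $\nu^{(0)}\nu'^{(0)}-\nu^{(1)}\nu'^{(1)}\ge|\nu^{(3)}\nu'^{(3)}|$. It gives $m^2\ge4|\nu^{(3)}\nu'^{(3)}|$, that is, $m_\perp\ge|\nu^{(3)}-\nu'^{(3)}|$, and (\ref{split}) follows. This step is a version of Wald's decay bound \cite{Wald}.

Applying (\ref{split}) to particles 1 and 2, we find
\begin{equation}
\gamma_3p_3^{(3)}\le\frac12\sum_{i=1,2}\left[\gamma_ip_i^{(3)}+\sqrt{(\gamma_ip_i^{(3)})^2+\gamma_i^2m_i^2}\right].
\end{equation}
Each bracket increases with $\gamma_ip_i^{(3)}$, and $\gamma_ip_i^{(3)}\le E_i+o(1)$ by (\ref{E}) and (O2). With $m_i\le E_i$ and (\ref{E3}),
\begin{equation}\label{plane}
\lim\eta\le\tfrac12\left(1+\sqrt{1+4g^2}\right)\le e^{\chi_0}<\eta_0 .
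\end{equation}

\subsubsection{Equal spins}

Now $\gamma$ is common to all four particles, and $\lambda_3^+\le\lambda_1^++\lambda_2^+$. By (O3) and (O4), the limit of the right side is at most $\max(B,K_+)$.

If particle 3 is ingoing, (O4) gives $\lim\lambda_3^+\ge\min(1,K_-)\lim\eta$. Otherwise $\lambda_3^+\ge\gamma p_3^{(3)}=\eta+o(1)$, so the same inequality holds. Therefore
\begin{equation}\label{upper}
\lim\eta\le\frac{\max(B,K_+)}{\min(1,K_-)}\le e^{2\max(\chi_0,\chi)} .
\end{equation}
The last step uses (\ref{B}), together with $1\le\Gamma\le B$ whenever (\ref{K}) applies. By (\ref{K}), $\chi$ can exceed $\chi_0$ only for $0<\sigma\le\sigma_m$.

\subsubsection{Attainment}

We use the geometry of Schnittman's collision \cite{Schnittman}. Give all particles the same spin $0\le\sigma<\sigma_m$, and let the mass-to-energy ratios of particles 1, 2 and 3 be allowed by (O1). Particle 2 is ingoing, with $L_2=(1-\varepsilon)E_2$ and $\varepsilon>0$ small and fixed. Particles 1 and 3 have $L_i=(1+x_c^2)E_i$, with 1 outgoing and 3 ingoing.

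By (O1), particles 1 and 3 turn at $x_t=O(x_c^2)<x_c$. Thus 1 and 2 come from infinity and 3 escapes. Time translations and rotations make the incident orbits meet. Define $p_4=p_1+p_2-p_3$, so that both laws (\ref{cons}) hold exactly.

As $x_c\to0$ we have $\lambda_2^+\to0$ and $\lambda_4^-\to+\infty$, while $p_4^{(3)}$ stays bounded. Moreover,
\begin{equation}\label{l4}
\lambda_4^+\to AE_1+\sqrt{(A^2-1)E_1^2-\gamma^2m_1^2}-AE_3+\sqrt{(A^2-1)E_3^2-\gamma^2m_3^2}.
\end{equation}
Let $E_3$ vary over a compact interval at whose ends the limit (\ref{l4}) has opposite signs. Then $m_4^2=\lambda_4^+\lambda_4^-/\gamma^2-(p_4^{(3)})^2$ tends to $+\infty$ at one end and to $-\infty$ at the other. For small $x_c$, some $E_3$ in the interval therefore gives any prescribed $m_4\ge0$.

Since $E_4$ and $L_4$ are bounded, so is $T_4$, and we prescribe $m_4^2>\sup T_4$. For $\sigma=0$ any $m_4$ will do. The momentum $p_4$ is future directed and ingoing because $\lambda_4^-\to+\infty$. Particle 4 is captured, because $E_4-L_4\to\varepsilon E_2>0$ makes $p_4^{(0)}>m_{\perp4}$ on $0<x\le x_c$.

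Now take $m_i=\mu E_i$ for $i=1,2,3$. The limit (\ref{l4}) changes sign at
\begin{equation}
\frac{E_3}{E_1}=\frac{A+\sqrt{A^2-1-\gamma^2\mu^2}}{A-\sqrt{A^2-1-\gamma^2\mu^2}},
\end{equation}
and the interval may be chosen arbitrarily close to this value. Choosing $\mu^2$ close to $h$ and $E_2/E_1$ small, we bring $\eta$ arbitrarily close to $K_+/K_-=e^{2\chi(\sigma)}$.

\subsubsection{Efficiency}

It remains to maximize $\chi$ on $[0,\sigma_m]$. With $z=\sigma/(1-\sigma)$, Eq.~(\ref{K}) reads
\begin{equation}
k\cosh\chi=2+\frac{d^2}{2+z^{-1}+d^2z}.
\end{equation}
This increases up to $z=1/d$, that is, $\sigma=1/(1+d)$, and decreases afterwards. Combining (\ref{plane}), (\ref{upper}) and the construction above gives our main result. \emph{For every $0\le b<1$,}
\begin{equation}\label{main}
\boxed{\ \eta_{\max}=\eta_*\equiv e^{2\chi(\sigma_*)},\qquad\sigma_*=\min\left\{\frac1{1+d},\ \sigma_m\right\}\ }
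\end{equation}
\emph{where $\chi$ is given by (\ref{K}) and $\sigma_m$ is the root of $h=1$ in $(0,1/2)$.} Since $\sigma_*>0$, we always have $\eta_*>\eta_0$.

The first entry of the minimum applies when
\begin{equation}
h\!\left(\frac1{1+d}\right)=k(k+2)\,\frac{4+3d}{d}\,\frac{(1+d)^2}{(2+d)^4}\le1 .
\end{equation}
Each factor increases with $b$, so this holds exactly for $b\le b_*\approx0.300$. In that range (\ref{main}) reduces to (\ref{closed}). For the Kerr black hole,
\begin{equation}
s=\frac{\sqrt3-1}{2},\qquad F=\frac{5+3\sqrt3}{4},\qquad\eta_*\approx23.95 .
\end{equation}

The dependence on the charge can also be settled. At fixed $\sigma\ge0$, the expression (\ref{K}) for $\cosh\chi$ decreases strictly with $b$. For $0<\sigma\le1/2$,
\begin{equation}
\partial_k\ln h=\frac1k+\frac1{k+2}-\frac{2k\sigma^2}{2+(2-k^2)\sigma^2}\ge\frac34-\frac23>0,
\end{equation}
so the interval $[0,\sigma_m]$ shrinks as $b$ grows. Hence $\eta_*$ decreases strictly with $b$. It tends to $1$ as $b\to1$, because $k\to2$ and $d\to0$. Table~\ref{tab} compares these values with the earlier ones.

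\begin{table}[htb]
\begin{tabular}{c|ccc|c|cc}
\hline
 & \multicolumn{3}{c|}{Ref.~\cite{LZ}, reduced laws} & three channels & \multicolumn{2}{c}{arbitrary masses}\\
$b$ & MMM & MPM & PMP & $\eta_0$ & $\eta_*$ & spin $s$\\
\hline
0 & 15.01 & 15.64 & 26.86 & 13.93 & 23.95 & 0.366\\
0.1 & 7.96 & 12.30 & 14.45 & 11.13 & 18.98 & 0.410\\
0.2 & 5.38 & 9.80 & 9.80 & 9 & 15.19 & 0.452\\
\hline
\end{tabular}
\caption{Earlier values and the exact maxima under the full laws (\ref{cons}). The letters label particles 1, 2 and 3 as massive (M) or massless (P). The last three columns evaluate (\ref{chi0}), (\ref{closed}) and $s=s_c/(1+d)$.}\label{tab}
\end{table}

\subsection{Maximal efficiency in the case MMM}

Let all four masses equal $m$. We show that $\eta_{\max}=\eta_0$.

The value $\eta_0$ is approached with $\sigma=0$. In the construction above, fix the masses and $E_2>m_2$, and take $E_1$ large. The limit (\ref{l4}) then changes sign at a ratio $E_3/E_1$ that tends to $\eta_0$. Thus the choice $E_1=m$ made in \cite{LZ} is not optimal.

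For the upper bound, Eqs.~(\ref{plane}) and (\ref{upper}) leave only equal spins with $0<\sigma\le\sigma_m$. We again set $E_1+E_2=1$ and write all inequalities in the limit $x_c\to0$.

At the horizon, (\ref{global}) gives $A^2\ge1+2\gamma^2$, so $K_+\ge A\ge B$. Since $\gamma\le2$, it also gives $2A\ge2+\gamma^2\ge1+\Gamma^2$, which means $K_-\le1$. From (\ref{K}) and (\ref{h}), with $t=\sigma/(1+\sigma)\le1/3$,
\begin{equation}\label{aux}
\cosh\chi-\cosh\chi_0\le\frac{d^2t}{k},\qquad\sqrt h\ge2kt .
\end{equation}
As $a\le d^2/3$, it follows that $\cosh\chi-1\le2d^2/(3k)\le\cosh2\chi_0-1$. Hence $\chi\le2\chi_0$.

Suppose first that both incident particles have $p^{(1)}\ge0$. By (O3), $\lambda_3^-\le\lambda_1^-+\lambda_2^-\le B$. Therefore
\begin{equation}
\eta^2\le\lambda_3^+\lambda_3^-\le K_+B\le e^{2\chi_0+\chi}\le\eta_0^2 .
\end{equation}

Otherwise one of them, say particle 2, is ingoing, and $\lambda_2^+\le BE_2$. Then $K_-\eta\le K_+-(K_+-B)E_2$. The timelike condition for particle 3 and (\ref{slow}) give $E_2\ge m\ge\sqrt h\,\eta$. Hence
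\begin{equation}\label{mmm}
\frac1\eta\ge e^{-2\chi}+\sqrt h\left(1-\frac B{K_+}\right).
\end{equation}
Here $1-B/K_+\ge1-A/K_+=\frac12(1-e^{-2\chi})\ge d/(2+d)$. By (\ref{aux}), the second term of (\ref{mmm}) is thus at least $2kdt/(2+d)$. On the other hand,
\begin{equation}
e^{-2\chi_0}-e^{-2\chi}\le2e^{-2\chi_0}\,\frac{\cosh\chi-\cosh\chi_0}{\sinh\chi_0}\le\frac{2(2-d)\,d\,t}{2+d}.
\end{equation}
Since $k^2+d^2=4$ implies $2-d\le k$, Eq.~(\ref{mmm}) gives $\eta\le\eta_0$. Thus \emph{$\eta_{\max}=\eta_0$ for elastic scattering of equal masses.}

\subsection{Maximal efficiency in the cases MPM and PMP}

In Compton and inverse Compton scattering, two of the particles are massless and have $s=0$. Either all four spins vanish and (\ref{upper}) gives $\lim\eta\le\eta_0$, or the momenta lie in a two-plane and (\ref{plane}) applies. The construction with $\sigma=0$ and large $E_1$ allows arbitrary fixed masses, including zero, so it approaches $\eta_0$. Thus \emph{$\eta_{\max}=\eta_0$ in both cases.}

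\section{CONCLUSIONS}

We have solved the near-horizon efficiency problem for spinning particles around an extreme Kerr-Sen black hole under the full conservation laws. Spin raises the maximum from $\eta_0$ to $\eta_*$ for every $b$, by a factor of about $1.7$ for $b\le0.2$. The maximum decreases strictly with the charge, so the trend seen numerically in \cite{LZ} holds for the exact answer. A super-Penrose process is impossible at any radius.

The optimal collision differs from the earlier proposals. All particles share one specific spin, parallel to the rotation of the black hole, and the escaping particle is about $\eta_*$ times heavier than the incident near-critical one. The production of mass matters because the timelike condition limits the energy per unit mass of a spinning particle. In the three channels studied before, spin gives no gain.

These statements concern point collisions of pole-dipole test particles on the equatorial plane, with aligned spins $|s|<s_c$. As in \cite{MOO,LZ}, the optimal spins are a sizable fraction of $M$, so higher multipoles would matter for real bodies. The value $\eta_*$ is a supremum, approached as the velocity at the turning point becomes null. It is sharp in the limit $x_c\to0$; at other radii we have proved only a uniform bound.

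\appendix
\section{ESTIMATES ON THE CRITICAL ORBIT}

We prove (\ref{global}). Let $E=L=1$ and $0\le\sigma\le1/2$, and drop the label ``cr''.

Put $\hat s=s/\rho=\sigma ku$, so that $0\le\hat s\le\sigma k^2/R\le2/R$. From (\ref{crit}),
\begin{align}
D\rho\,(p^{(0)}-p^{(3)})&=r\left[1+\hat s\left(1+\frac1R\right)\right],\\
D\rho\,(p^{(0)}+p^{(3)})&=R\left[1+\frac2R-\hat s\left(1-\frac r{R^2}\right)\right].
\end{align}
Both expressions are positive, so $p^{(0)}>0$. Multiplying them, using $D\le1$ and dropping the term $\hat sr/R^2$, we get
\begin{equation}
(p^{(0)})^2-(p^{(3)})^2\ge1+\frac2R+\hat s\left[\frac3R+\frac2{R^2}-\hat s\left(1+\frac1R\right)\right]\ge1+\frac2R .
\end{equation}

For the timelike condition, note that $0\le\alpha\le\beta\le\sigma$ and $\beta\ge\sigma u$. Hence
\begin{equation}\label{p3}
0<p^{(3)}=\frac ug\,\frac{1-\beta}{1-\alpha\beta}\le\frac{u}{g(1+\sigma u)}\le\frac1\gamma,\qquad
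\theta\equiv\frac{w}{p^{(3)}}=\frac{1-\alpha}{1-\beta}\ge1 .
\end{equation}
Also $\kappa\le\kappa_Hu^2$, where $\kappa_H=\sigma^2/(1-\sigma^2)\le1/3$. The derivative of $T/(p^{(3)})^2$ with respect to $\theta$ is
\begin{equation}
-4\kappa b^2\theta-2\kappa^2b^2u^2C+2\kappa^2b^4\theta\,(u^4-j^2)\le0 ,
\end{equation}
since $C>0$. We may therefore set $\theta=1$. Define $Y=C-b^2q=q\left[d^2+5b(1-q)\right]>0$. As $C-b^2\le Y$,
\begin{equation}\label{TY}
T/(p^{(3)})^2\le2\kappa Y+\kappa^2Y\left(Y+2b^2j\right).
\end{equation}

Next, $1-u^2=x(x+2)/\rho^2$ gives
\begin{equation}
u^2(1-q)=\frac{aq\,(1-u^2)}{x+2}\le\frac{d^2(1-u^2)}{2(3+b)} .
\end{equation}
Since $5b/[2(3+b)]\le5/8$, it follows that $u^2Y\le d^2\left[1-\frac38(1-u^2)\right]$. Inserting this and $j\le1-u^2$ into (\ref{TY}) yields
\begin{equation}
T/(p^{(3)})^2\le2\kappa_Hd^2+\kappa_H^2d^4+\kappa_Hd^2(1-u^2)\left(2\kappa_H-\tfrac34\right)\le\Gamma^2-1 .
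\end{equation}
With (\ref{p3}), this gives $T\le(\Gamma^2-1)/\gamma^2=h$.

\end{document}
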